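# The Noether inequality for 3-folds with a canonical pencil

Claude

*Autonomous unpublished manuscript*

**Abstract.** If $X$ is a minimal complex 3-fold of general type with $p_g\ge 11$ whose canonical image is a curve, then $K^3\ge\frac{95}{48}p_g-\frac{71}{12}$. Equality occurs for every such $p_g$ divisible by 4, and the inequality fails for $p_g=10$. In particular the optimal slope for canonical pencils is $95/48$, which is less than 2.

## Introduction

Kobayashi [Kob] showed that $K^3\ge 2p_g-6$, the naive analogue of Noether's inequality, fails for 3-folds. M. Chen [Ch] then proved $K^3\ge\frac23(2p_g-7)$ for smooth canonically polarized 3-folds, together with bounds for all minimal 3-folds according to the dimension of the canonical image. After [CCZ], [CC], [CCJ] and [CHJ], one knows that
$$K_X^3\ge \tfrac43p_g(X)-\tfrac{10}3 \tag{0.1}$$
for every minimal 3-fold of general type. The extremal 3-folds are classified in [HZ] and [CHPZ].

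Two of the three cases of [Ch, Theorem 3] are thereby settled. If the canonical image is a 3-fold, the sharp bound is $2p_g-6$. If it is a surface, the sharp bound is (0.1). This leaves

**Question 1.** *What is the optimal Noether inequality when the canonical image is a curve?*

Here $K_X^3>2p_g-6$ for $p_g\ge5$, unless the pencil consists of $(1,2)$-surfaces [CCJ, Theorems 4.4, 4.5]. For such pencils [Ch] gives slope 1 in general, and slope $22/21$ when the canonical model is factorial. The best bound we know of is $K_X^3\ge\frac12\lfloor (27p_g-38)/10\rfloor$ for $p_g\ge11$ [CHJ, Theorem 1.2], of slope $27/20$. We answer Question 1. One consequence is

**Corollary 2.** *A minimal 3-fold of general type with $p_g\ge 11$ and $K^3<\frac{95}{48}p_g-\frac{71}{12}$ is canonically fibred by curves of genus two.*

No hypothesis on the singularities is needed, here or in the main result.

**Theorem 3.** *Let $X$ be a minimal projective 3-fold of general type whose canonical image is a curve.*

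(1) *If $p_g(X)\ge 11$, then*
$$K_X^3\ \ge\ \frac{95}{48}\,p_g(X)-\frac{71}{12}\ =\ 2p_g(X)-6-\frac{p_g(X)-4}{48}.$$

(2) *For every $n\ge1$, equality holds for some such $X$ with $p_g(X)=4n+4$.*

(3) *The inequality fails for some such $X$ with $p_g(X)=10$.*

**Remark 4.** By (2), no inequality $K^3\ge 2p_g-c$ holds for canonical pencils.

Theorem 3(1) comes from a statement on arbitrary fibrations by $(1,2)$-surfaces.

**Theorem 5.** *Let $f:X\to B$ be a fibration from a smooth projective 3-fold onto a curve of genus $g$, whose general fibre is a $(1,2)$-surface. Let $L\subset f_*\omega_{X/B}$ be a line subbundle of degree $a$, with quotient of degree $b$. If $a>11b$, then*
$$\operatorname{vol}(X)\ \ge\ 6(g-1)+\frac{95}{48}(a-b)+\frac b{12}.$$

The generic fibre is a curve $z^2=P(u,y)$ of genus two over the $u$-line. At each point of $B$ we bound a local contribution to the volume by following the roots of $P$ along the tree of discs in that line. We use the weight functions of [MN], and clusters of roots as in [Ku]. Lemma 2.5 is a local form of the restriction method of [CCJ, Corollary 2.3]. The invariant $\theta$ below is modelled on Wahl's volume of a surface singularity [W].

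## 1. Preliminaries

### 1.1 Conventions

We work over $\mathbb C$. A $(1,2)$-surface is a surface of general type with volume 1 and $p_g=2$. Such a surface is regular. We put $\alpha=95/48$ and $x^+=\max(x,0)$. The curve singularities $E_{12},Z_{11},W_{12},E_{25}$ are those with principal parts $y^3+u^7$, $uy^3+u^5$, $y^4+u^5$, $y^3+yu^9$.

### 1.2 Vanishing and extension theorems

We use Kawamata–Viehweg vanishing [KMM], also in its multiplier ideal form. For a fibration $f:X\to B$ of a smooth projective variety over a curve we need three more facts.

* The bundles $f_*\omega_{X/B}^M$ are nef ([F], [V]). In particular $b\ge0$ in Theorem 5.
* The sheaf $R^1f_*\omega_X$ is torsion free [Kol].
* If $K_X$ is $f$-big and $S$ is a general member of a free pencil, then $f_*\mathcal O_X(m(K_X+S))\to f_*\mathcal O_S(mK_S)$ is surjective for $m\ge2$ [Ka, Theorem A].

By the second fact, the third also holds for $m=1$ when the general fibre is regular.

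### 1.3 Set up for fibrations by $(1,2)$-surfaces

Keep the notation of Theorem 5 and put $k=\mathbb C(B)$. The canonical model of the generic fibre is a hypersurface of degree 10 in $\mathbb P(1,1,2,5)$ [Ho]. Choose coordinates $x_0,x_1,y,z$ with $x_0$ spanning $L$. In the chart $x_0=1$, $u=x_1$, its equation can be written
$$z^2=P=y^5+P_1(u)y^4+\dots+P_5(u),\qquad P_j\in k[u],\quad \deg P_j\le 2j.$$
The form $\omega=du\wedge dy/z$ spans $L$. Let $V_M$ be the span of the monomials $u^iy^j$ with $i+2j\le M$. The $M$-canonical forms are $(V_M\oplus zV_{M-5})\omega^M$.

### 1.4 Local degrees

Fix $v\in B$ with local parameter $t$. Let $\mathbb K$ be an algebraic closure of $k_v=\mathbb C((t))$, with $|t|=e^{-1}$.

Let $w$ run through the absolute values on the function field of the generic fibre over $\mathbb K$ that extend this one and have residual transcendence degree two. Each $w$ comes from a prime divisor $E$ over $v$ on a smooth model, of some multiplicity $m_w$. For a rational 2-form $\eta$ over $k_v$ put
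$$\log|\eta|_w=1-\frac{\operatorname{ord}_E(\eta\wedge dt)+1}{m_w}.$$
By the logarithmic Hurwitz formula, this norm is compatible with finite base change and finite covers. We also put
$$\psi_v(w)=-\frac{\operatorname{ord}_E(\omega\wedge dt)}{m_w}=\log|\omega|_w-\Bigl(1-\frac1{m_w}\Bigr).$$
Orders of vanishing are integers. So for $h$ defined over $k_v$ and $N\in\mathbb Z$,
$$\log|h\omega|_w<-N\ \Longrightarrow\ \log|h|_w+\psi_v(w)\le -N-1. \tag{1.1}$$

A *weight* is a function $\psi(w)\le\log|\omega|_w$. It defines norms $\|h\|_\psi=\sup_w|h|_we^{M\psi(w)}$ on $V_M\otimes\mathbb K$. Let $\mathbf e_M$ be the exterior product of the monomials of $V_M$, and set
$$I(\psi)=\liminf_{M\to\infty}\ -\frac{12}{M^3}\log\|\mathbf e_M\|_\psi .$$
Increasing $\psi$ decreases $I(\psi)$.

Over $k_v$, the unit ball of $\|\cdot\|_{\psi_v}$ consists of those $h$ for which $h\omega^M$ lies in $f_*\omega^M_{X/B}$. By averaging over Galois groups, the norm over $\mathbb K$ is the scalar extension of the norm over $k_v$. For almost all $v$, all monomials lie in the unit balls. Riemann–Roch on $B$, applied to the two summands of $f_*\omega_X^M$, therefore gives
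$$\operatorname{vol}(X)\ge 6(g-1)+\sum_{v\in T}I(\psi_v) \tag{1.2}$$
for every sufficiently large finite set $T\subset B$.

Let $a_v$ and $b_v$ be the largest integers such that
$$\psi_v\le -a_v,\qquad \psi_v+\log|u-c|\le -b_v\ \text{ for some } c\in k_v. \tag{1.3}$$
Then $\sum a_v=a$ and $\sum b_v=b$. We have $\log|\omega|_w<1-a_v$ for all $w$. By (1.1), $\log|\omega|_w\ge-a_v$ for some $w$.

## 2. Several lemmas

The closed discs $\xi\subset\mathbb K$, of radius $e^{\ell(\xi)}$ with $\ell(\xi)\in\mathbb Q$, are the rational points of a tree. We orient it from large discs to small ones. Each point has one incoming direction, and one outgoing direction for each residue disc.

Extend the Gauss norm of $\xi$ to $\overline{\mathbb K(u)}$. For $i=3,4,5$ let $r_i(\xi)$ be the radius of the smallest disc containing $i$ of the roots $y_1,\dots,y_5$ of $P$. Any two triples of roots meet, so these discs are unique and nested. Call the smallest one $D(\xi)$, and put
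$$\varphi=\ell-\tfrac12\log(r_3r_4r_5),\qquad \sigma=-\varphi-\ell,\qquad \Lambda=\tfrac18\log(r_3r_4^3r_5^4).$$

Each $w$ lies over some $\xi$, and over a disc of some radius $r$ in the $y$-line. Then $|\omega|_w=e^{\ell}r|P|_w^{-1/2}$. Counting the roots in this disc as $r$ varies, we get, for $y_0\in D(\xi)$,
$$|\omega|_w\le e^{\varphi},\qquad |y-y_0|_w|\omega|_w^2\le r_3e^{2\varphi},\qquad |y-y_0|_w|\omega|_w\le e^\ell r_5^{-1/2}. \tag{2.1}$$
The first two are equalities at a point $w_\xi$ over $D(\xi)$.

The functions $\log r_i$ are piecewise linear, and locally constant off a finite subtree. An *edge* is an open segment on which they are linear. Its *slopes* are $s_i=d\log r_i/d\ell$. Put
$$\mu=\frac{s_3+s_4+s_5}2,\quad \nu=s_4+s_5,\quad \lambda=\frac{s_3+3s_4+4s_5}8,\quad \chi=\mu+\frac{s_5}6 .$$
Moving inward, $\varphi$ increases at the rate $\mu-1$, while $\sigma$ and $\Lambda$ decrease at the rates $\mu-2$ and $\lambda$.

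An edge is *active* if $\mu>1$. It is *small* if $\nu\le2$, and *big* otherwise. On a small active edge put
$$\theta=\frac{2(\mu-1)^2}{s_3}=\frac{2(\mu-1)^2}{2\mu-\nu}\le\mu-1 .$$
A function of edges is *subadditive* at $\xi$ if its outgoing values are nonnegative and their sum is at most its incoming value.

For $c\in\mathbb K$, the coordinates $1/(u-c)$ and $y/(u-c)^2$ give an equation of the same shape, with $(u-c)\omega$ in place of $\omega$. This *reversal* changes the orientation of the path from $\infty$ to $c$, and the slopes on that path become $\tilde s_i=2-s_i$. Other edges are unaffected. All lemmas of this section apply in the new coordinates.

Call $\xi$ *balanced* if $r_3=r_5$. After translating and rescaling, $P$ then has a monic reduction $Q\in\mathbb C[u,y]$ of the same shape and without triple factor. The outgoing slope $s_i$ at $u=c$ is the largest order to which $i$ roots of $Q$ agree there, so $s_3\ge s_4\ge s_5\ge0$. The incoming slopes are read off in the same way from degrees at $u=\infty$, and they satisfy $s_3\le s_4\le s_5\le2$.

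**Lemma 2.1.**

(i) *The functions $s_5$, $\nu$, $2\mu+\nu$, $2\mu+s_5$ are subadditive everywhere. Hence so are $\lambda$ and $\lambda+\mu/2$, and always $s_5\le2$, $\nu\le4$.*

(ii) *At an unbalanced point, $\sum\mu_{\rm out}\le\mu_{\rm in}$.*

(iii) *On an edge, $s_5\in\mathbb Z$ if $r_4<r_5$, and $\nu\in\mathbb Z$ if $r_3<r_4$. If $D(\xi)$ contains $n$ roots, then $s_3$ has denominator at most $n$.*

*Proof.* (i) Let $G$ be one of four graphs on five vertices: one edge, two disjoint edges, a pentagon, a wheel with four spokes. The maximum of $\prod_{ij\in G}|y_i-y_j|$ over all numberings of the roots is, respectively,
$$r_5,\qquad r_4r_5,\qquad r_3r_4^2r_5^2,\qquad (r_3r_4r_5^2)^2. \tag{2.2}$$
Taking symmetric functions, each maximum has the form $\max_j|q_j(u)|^{1/j}$ with $q_j$ polynomials. So its slope is subadditive. Finally, $8\lambda=s_5+\nu+(2\mu+\nu)$ and $8\lambda+4\mu=2(2\mu+\nu)+(2\mu+s_5)$.

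(ii) If $r_4<r_5$, then $r_5^2=|\sum(y_i-y_j)^2|$ near $\xi$, so $s_5$ is additive at $\xi$. If $r_3<r_4$, then $(r_4r_5)^2=|\sum(y_i-y_j)^2(y_k-y_l)^2|$, summed over disjoint pairs, so $\nu$ is additive. Now apply (i).

(iii) Roots that stay in a separate disc form a factor of $P$ over the annulus of the edge. Their mean is therefore a Laurent series. For a cluster of four (resp. three) roots, the complementary factor has norm $r_5$ (resp. $r_4r_5$) at this mean. If $c_j$ are the coefficients of the factor belonging to $D(\xi)$, centred at its mean, then $r_3=\max_{j\le n}|c_j|^{1/j}$. ∎

By (iii), $\mu\in\frac14\mathbb Z\cup\frac16\mathbb Z$ on edges adjacent to an unbalanced point. Every active edge satisfies
$$\mu\in\{\tfrac98,\tfrac76,\tfrac65,\tfrac54\}\ \text{or}\ \mu\ge\tfrac43;\qquad \chi\ge\tfrac76;\qquad \nu=0\ \text{or}\ \nu\ge1 .$$
We use these facts freely.

**Lemma 2.2.** *Always $0\le\mu\le3$, and $(\lceil\mu\rceil-1)^+$ is subadditive everywhere. If two outgoing edges at a point are active, then both have $\mu<2$.*

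*Proof.* Let $\xi$ be balanced. Write $\mu_c$, $c\in\mathbb P^1$, for the outgoing values, using $3-\mu_{\rm in}$ at $c=\infty$. If $\mu_c>0$, give $u-c$ weight 1 and $y-y_0(u)$ weight $s_3$, where $y_0$ is the common initial part of the three closest roots. This valuation takes the value $2(\mu_c+s_3)$ on $Q$. Its log discrepancy for $\frac12Q$ is $1-\mu_c$.

On $\mathbb P(1,1,2)$ take $\Delta=(\frac12-\epsilon)Q$, of degree less than 5. The multiplier ideal $\mathcal J(\Delta)$ has finite colength, and $H^1(\mathcal O(1)\otimes\mathcal J(\Delta))=0$. So its colength is at most 2. Looking at powers of $u-c$ gives
$$\sum_c(\lceil\mu_c\rceil-1)^+\le2. \tag{2.3}$$

In (2.3), one term with $\mu_c\in\{1,2\}$ may be replaced by $\mu_c$. Indeed $\frac23\mu_c\le s_3\le2\mu_c$, so $4(\mu_c+s_3)^2/s_3\le36<50=Q^2$. A dimension count gives an effective $\mathbb Q$-divisor $Q'$ of degree less than 10 whose valuation is at least that of $Q$. Use $\Delta+\epsilon Q'$.

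This proves the last two assertions at balanced points, and shows that $\mu_{\rm in}\ge0$ there. By Lemma 2.1(ii), an edge with $\mu<0$ would then continue, with $\mu<0$, down to a point of $\mathbb K$. Near such a point the slopes are orders of vanishing, a contradiction. So $\mu\ge0$, and $\mu\le3$ by reversal. At unbalanced points the assertions now follow from Lemma 2.1(ii). ∎

**Lemma 2.3.** *Let $\xi$ be balanced.*

(i) *If $Q$ is reduced, then $\chi$ is subadditive at $\xi$. An outgoing edge with $\mu>\mu_{\rm in}$ has $\chi\le\chi_{\rm in}-\frac1{12}$.*

(ii) *Suppose $Q$ is not reduced and an outgoing edge has $\mu>\max(2,\mu_{\rm in})$. Then the incoming slopes are $(s,2,2)$. If $s\le\frac12$, then again $\chi\le\chi_{\rm in}-\frac1{12}$.*

(iii) *Suppose $Q$ is not reduced and two outgoing edges are active. Then both are small and $\theta_1+\theta_2\le\frac43$. If they have the same slopes, then $\mu_i=\frac32$. If $\chi_{\rm in}\le\frac83$, then $\nu_{\rm in}=4$, $\theta_i\le\frac13$, and the other outgoing edges have $\lambda\le\frac1{12}$.*

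*Proof.* (i) The discriminant of $Q$ has order at least $12\chi$ at each point, and degree at most $12\chi_{\rm in}$. Suppose its only zero is $u=0$. Then the differences of the roots are units of some $\mathbb C[u^{\pm1/N}]$, hence monomials, necessarily all of the same degree. In that case $\mu=\mu_{\rm in}$.

For (ii) and (iii), a translation of $y$ brings $Q$ to one of two forms.

*Form $Q=y^2H$.* Let $d_c$ be the order of $H(u,0)$ at $c$, and $t_c$ the order to which the three roots of $H$ agree. Let $d\le6$ and $s\le2$ be the corresponding degrees at infinity, so that $\sum t_c\le s$. Either $2\mu_c=d_c$ and $s_5=t_c$, or the slopes are $(t_c,o,o)$ with $o=d_c/3<t_c$ an integer. Likewise, either $2\mu_{\rm in}=d$, or the incoming slopes are $(s,d/3,d/3)$ with $3\mid d$.

In (ii) we therefore have $2\mu_c=d_c\ge5$, $d=6$, and incoming slopes $(s,2,2)$. Let $s\le\frac12$. Then $H=(y+A)^3+p(y+A)+q$ with $\deg p,\deg q\le1$, and we may assume $A^3+pA+q=u^5(u-\kappa)$. Up to a cube root of unity, $A=u^2-\kappa u/3-\kappa^2/9$, and $pA+q$ has cubic coefficient $-5\kappa^3/27$. Since $H$ is not a cube, $\kappa\ne0$. Hence $s=\frac12$, and the outgoing edge has $\mu=\frac52$, $s_5=0$, as required.

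In (iii) both points have $d_c=3$, so the incoming slopes are $(s,2,2)$. Each of the two edges is of one of two kinds: it has slopes $(t_c,1,1)$ and $\theta=t_c/2$; or it has $t_c<1$, $\mu=\frac32$, $s_3\ge\frac32$ and $\theta\le\frac13$. The other edges have slopes $(t_c,0,0)$. Since $\chi_{\rm in}\le\frac83$ means $s\le\frac23$, all assertions follow.

*Form $Q=y(y^2+Ay+A')^2$.* Let $i,j$ be the orders of $A'$ and $A^2-4A'$ at $c$. If they differ, the smaller one is even. One finds $2\mu_c=\max(i,j)+\frac12\min(i,j)$. In terms of the two degrees, which are at most 4, one finds $2\mu_{\rm in}=\min+\frac12\max$.

In (ii) we have $\mu_{\rm in}>2$ by Lemma 2.2. So the degrees are $\{3,3\}$, $\{3,4\}$ or $\{4,4\}$, and in each case $\mu_c\le\mu_{\rm in}$. Thus (ii) does not arise.

In (iii), since $\mu_i<2$, the orders are $(2,2)$ twice, or $(3,0)$ and $(0,3)$. Both edges are small with $\mu=\frac32$. A sum of cubes of two coprime linear polynomials is not a square, so one of the degrees is 4. Hence $\chi_{\rm in}\ge\frac{17}6$. ∎

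Apart from the situation of (iii), we have $\sum\mu_{\rm out}\le\chi_{\rm in}\le\frac{10}3$ at every point. Consequently any two small active edges leaving one point satisfy
$$\theta_1+\theta_2\le\tfrac43. \tag{2.4}$$

**Lemma 2.4.** *If the incoming edge at $\xi$ is small and active, then every active outgoing edge has $\theta\le\theta_{\rm in}$.*

*Proof.* The function $\theta$ increases with $\mu$ and with $\nu$. This settles the unbalanced case.

If $\xi$ is balanced, the incoming edge has $s_5\le1$ by Lemma 2.1(iii). So we may take $Q$ to be a plane quintic. The valuation attached to the outgoing edge in Lemma 2.2 is monomial in affine linear coordinates. Otherwise, in such coordinates, three nonzero roots would have order at least 2, and a nonzero coefficient of $Q$ would have order at least 6. The weighted degree with weights $(1,s_3)$ attached to the incoming edge is also monomial in linear coordinates.

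Two filtrations of the space of linear forms can be split simultaneously. In the resulting coordinates, the Newton polygon of $Q$ lies above one line and below another. These lines cut triangles of areas $\theta$ and $\theta_{\rm in}$ from the quadrant $(2,2)+\mathbb R^2_{\ge0}$. As $Q$ has no triple factor, the polygon meets both boundary rays of the quadrant. So the first triangle lies in the second. ∎

We turn to estimates of $I$. For $c\in\xi$ and $\tau\in\mathbb R$ put
$$\psi_{\xi,\tau}=\min\bigl\{\log|\omega|,\ -\tau-\max(\ell(\xi),\log|u-c|)\bigr\}.$$

**Lemma 2.5.** $I(\psi_{\xi,\tau})\ge2\tau+\Lambda(\xi)$.

*Proof.* Make a highly ramified base change over which $\xi$ has a coordinate $u'=(u-c')/\rho$ with $|\rho|=e^{\ell(\xi)}$. Resolve the pencil $u'$. Its general member $S$ is given by $u=c$, with $c$ general in $\xi$, and the roots of $P(c,y)$ have the radii $r_i(\xi)$. Choose $y_0$ in the smallest disc containing three of them. As in (2.1), the forms
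$$dy/z,\qquad (y-y_0)(dy/z)^2,\qquad (y-y_0)\,dy/z$$
on $S$ have norms $(r_3r_4r_5)^{-1/2}$, $(r_4r_5)^{-1}$ and $r_5^{-1/2}$.

By 1.2 they extend to sections $h\omega^m/(u-c)^m$ of $m(K+S)$, with $h\in V_{2m}$. Integral forms extend to integral sections. So norms are preserved up to a factor that tends to 1 as the ramification grows, and we ignore it. We obtain $h_0\in V_2$, $h_1\in V_4$, $h_2\in V_2$, restricting on $u=c$ to $1$, $y-y_0$, $y-y_0$. Their norms for $\psi_{\xi,\tau}$ are at most
$$e^{-\tau}(r_3r_4r_5)^{-1/2},\qquad e^{-2\tau}(r_4r_5)^{-1},\qquad e^{-\tau}r_5^{-1/2}.$$

Products $h_0^ih_1^j$ and $h_1^ih_2^j$ give elements of $V_N$ that restrict to monic polynomials of each degree up to $N/2$. The average of $-\log\|\cdot\|$ over them is at least
$$N\Bigl(\frac\tau2+\frac{\log r_3r_4r_5}{16}+\frac{\log r_4r_5}8+\frac{\log r_5}{16}\Bigr)-O(1)=\frac N2(\tau+\Lambda)-O(1).$$
Multiply them by $(u-c)^{M-N}$, where $\|u-c\|\le e^{-\tau}$. For $0\le N\le M$ this yields a basis of $V_M$ with exterior product $\pm\mathbf e_M$. Hence
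$$I\ge12\int_0^1\frac x2\Bigl(\frac x2(\tau+\Lambda)+(1-x)\tau\Bigr)dx=2\tau+\Lambda .\qquad∎$$

A *centre* on a segment is a polynomial $y_0(u)$ lying in $D(\xi)$ for all $\xi$ of the segment. By continuity, we may ignore arbitrarily short pieces at the ends of edges.

**Lemma 2.6.**

(i) *Every compact segment of a small edge has a centre.*

(ii) *Consider a segment of length $l$, with a centre, in an edge with $s_3>0$. Suppose $\psi(w_\xi)\ge\tau$ at its outer end, and let $p\ge0$. Raising $\psi(w_\xi)$ to at least $\tau+px$, at distance $x$ from that end, lowers $I$ by at most $2p^3l/s_3$.*

*Proof.* (i) Fix $\xi$ on the edge, and a polynomial $y_0$ at distance $r>r_3$ from $D(\xi)$. Rescale $y-y_0$ by $r$, and $P$ by its Gauss norm. The reduction has a root of multiplicity at least three, which is a rational function of $u$.

If the reduction has degree 5, 4 or 3 in $y$, its leading coefficient vanishes in each outgoing direction to order $0$, $s_5$ or $\nu$ respectively. All of these are at most 2, so the multiple root has no pole. Adding a lift of it to $y_0$ decreases $r$. We can work over a fixed finite extension of $k_v$, so after finitely many steps $y_0\in D(\xi)$.

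The mean of the roots in $D(\xi)$ is a Laurent series on the annulus. By what we have shown, its polar part has norm at most $r_3(\xi)$ at each $\xi$. A long truncation of its regular part is a centre.

(ii) The $w_\xi$ are monomial in $u-c$ and $y-y_0$. By convexity, only the new condition at the inner end matters. Compare with the unit ball of the monomial norm at the outer end. The new condition has colength at most
$$\sum_{i,j\ge0}l\,(Mp-i-s_3j)^+=\frac{M^3p^3l}{6s_3}+O(M^2).\qquad∎$$

**Lemma 2.7.** *Let $U$ be a residue disc of $\xi$ whose first edge $e_1$ is small, with $1<\mu\le2$. Let $\gamma,m\ge0$, and suppose $\psi(w_\xi)\ge\varphi(\xi)-\gamma$. Replace $\psi$ over $U$ by $\min(\log|\omega|,\varphi(\xi)+m)-\gamma$. Then $I$ drops by at most*
$$\int\theta\,d\varphi\le m\,\theta(e_1).$$
*The integral is over the part of the active edges in $U$ where $\varphi\le\varphi(\xi)+m$.*

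*Proof.* All edges in $U$ are small. By Lemma 2.2 the active ones form a path. Put $\tau=\varphi(\xi)+m$. Near a point $\xi'$, write $h\in V_M$ as $\sum_{j\le M/2}h_j(u)(y-y_0)^j$, with $y_0$ a centre. By (2.1), the quantity $\log|h|_w+M\min(\log|\omega|_w,\tau)$ is bounded over $\xi'$ by
$$N(\xi')=\max_j\bigl\{\log|h_j|_{\xi'}+j(\log r_3+2\varphi)+(M-2j)\min(\varphi,\tau)\bigr\}.$$
Up to the term $M\min(\varphi,\tau)$, this is the logarithm of the sup norm of $h$ on the disc of radius $r_3e^{2(\varphi-\tau)^+}$ about $D(\xi')$. So $N$ is continuous and independent of the centre.

Moving inward, $\log r_3+2\varphi$ changes at the rate $\nu-2\le0$. So $N$ does not increase on inactive edges, nor where $\varphi\ge\tau$. At the remaining points $N=\log|h|_{w_{\xi'}}+M\varphi$. Apply Lemma 2.6(ii) with $p=\mu-1$ to these edges in turn, and then Lemma 2.4. ∎

The same proof shows that if $e_1$ is small and inactive, then
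$$|h\omega^M|_w\le|h\omega^M|_{w_\xi}\quad\text{for $w$ over $U$ or over $\xi$}. \tag{2.5}$$
If all slopes vanish in $U$, one gains a factor $e^{-Mx}$ at distance $x$ from $\xi$.

## 3. Proof of Theorem 5

The slopes on very large discs do not depend on $v$. We call them the *type*, and write $\mu_\infty,\lambda_\infty,\chi_\infty$ for their invariants. The generic fibre has canonical singularities along $x_0=0$. By the log discrepancy computed in Lemma 2.2, this means $\mu_\infty>2$. Put
$$\beta=\frac{\alpha-\lambda_\infty}{\mu_\infty-2}.$$
By Lemma 2.1(iii), the type is $(2,2,2)$, $(\frac43,\frac32,\frac32)$, $(\frac75,\frac75,\frac75)$, or one of the following.

| type | $s$ | $\beta$ |
|---|---|---|
| $(s,2,2)$ | $\frac53,\ \frac32,\ \frac43,\ 1,\ \frac23,\ \frac12,\ \frac13$ | $\frac1{40},\ \frac1{18},\ \frac3{32},\ \frac5{24},\ \frac7{16},\ \frac23,\ \frac98$ |
| $(s,s,2)$ | $\frac74,\ \frac53,\ \frac32,\ \frac43,\ \frac54$ | $\frac5{36},\ \frac7{32},\ \frac{11}{24},\ \frac{15}{16},\ \frac{17}{12}$ |
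| $(s,s,s)$ | $\frac95,\ \frac74,\ \frac53,\ \frac85,\ \frac32$ | $\frac{43}{168},\ \frac{11}{30},\ \frac58,\ \frac{91}{96},\ \frac{23}{12}$ |

By Lemma 2.2, the edges with $\mu>2$ form a path from $\infty$, the *trunk*. The other active edges form at most two paths, the *tails*, starting at the end $\xi_0$ of the trunk. These paths terminate because $\varphi$ is bounded above. We write $\ell_0,\varphi_0,\sigma_0$ for values at $\xi_0$.

Suppose there is at most one tail. The last disc of the active path is Galois stable, so by averaging it contains some $c\in k_v$. For this $c$ we have $\log|(u-c)\omega|\le-\sigma_0$ everywhere. By (1.1) we conclude:
$$\text{if }\sigma_0>b_v,\text{ then there are two tails.} \tag{3.1}$$

We also need a consequence of the product formula. Let $R$ be the maximum of the norms of a symmetric family of polynomials in the roots, as in (2.2). On large discs $\log R=d\ell+\mathrm{const}_v$. These constants vanish for almost all $v$, and
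$$\textstyle\sum_v\mathrm{const}_v\ge0. \tag{3.2}$$
Indeed $R=\max|q_j|^{1/j}$, and $\mathrm{const}_v$ is the maximum of $\frac1j\log|\cdot|_v$ over the leading coefficients of those $q_j$ that have degree $jd$.

**The first case** is type $(2,2,2)$. Let $\zeta$ be the disc of radius $e^{a_v-b_v}$ about the point $c$ of (1.3). Then $\psi_v\le\psi_{\zeta,b_v}$. So, for every type,
$$I(\psi_v)\ge2b_v+\Lambda(\zeta). \tag{3.3}$$
Here $\lambda\le\lambda_\infty=2$. By (3.2), $\sum I(\psi_v)\ge2b+2(a-b)=2a$. With (1.2), this is stronger than Theorem 5.

For four of the remaining types we use the appendix. After subtracting a polynomial from $y$, the degrees of $P_1,\dots,P_5$ are bounded as follows.

| type | $(\frac54,\frac54,2)$ | $(\frac32,\frac32,\frac32)$ | $(\frac43,\frac32,\frac32)$ | $(\frac75,\frac75,\frac75)$ |
|---|---|---|---|---|
| degrees | $2,3,4,5,7$ | $1,3,4,6,7$ | $1,3,4,5,7$ | $1,2,4,5,7$ |

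These bounds are preserved by affine changes of $u$, and by adding a linear function of $u$ to $y$. At a balanced point such changes suffice to obtain $Q$. Indeed the mean of the roots is linear, except for the first type, where its quadratic term has norm at most $r_5$. So Proposition 5.1 applies to $Q$.

**The second case** consists of the types $(\frac43,\frac32,\frac32)$ and $(\frac75,\frac75,\frac75)$.

**Proposition 3.1.** *For these types, $a\le7b$ and $a\le11b$ respectively.*

*Proof.* By Proposition 5.1(iii) and Lemma 2.1(ii), every edge has $\mu\le\mu_\infty<\frac73$, and there is at most one tail. So $\sigma_0\le b_v$.

Put $N=1/(\mu_\infty-2)$, which is 6 or 10. The function $N\sigma-\ell$ does not decrease inward. On large discs it equals the integer $\log|\pi|_v$, where $\pi=p_{70}p_{33}^2$ or $p_{70}^3$, and $p_{ij}$ is the coefficient of $u^iy^j$ in $P$. Thus
$$a_v<1-\varphi_0=1+\sigma_0+\ell_0\le1+(N+1)b_v-\log|\pi|_v .$$
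Hence $a_v\le(N+1)b_v-\log|\pi|_v$. Sum over $v$. ∎

**The last case** consists of the types in the first table. For these, $\lambda_\infty\le\alpha$ and $\frac1{12}\le2-\beta\le\alpha$.

**Lemma 3.2.**

(i) *Let $\beta>\frac12$. Then $\chi\le\chi_\infty$ on the trunk. A trunk edge with $\mu>\mu_\infty$ equals or follows an edge $e'$ that leaves a balanced point and satisfies*
$$\mu(e')\ge\mu,\qquad \chi(e')\le\chi_\infty-\tfrac1{12},\qquad \lambda(e')\le\tfrac32\chi(e')-\mu(e').$$

(ii) *For every $\beta$, one has $\beta(\mu-2)+\lambda\le\alpha$ on the trunk.*

*Proof.* (i) If an edge has slopes $(s,2,2)$, then $s\le\frac12$, by the table and Lemma 2.1(i). By Lemmas 2.1 and 2.3, $\mu$ can therefore increase along the trunk only at a balanced point where $\chi$ drops by at least $\frac1{12}$. Let $e'$ leave the last such point. The final inequality says $s_3\ge s_4$.

(ii) Equality holds at infinity. For $\beta\le\frac12$ apply Lemma 2.1(i). For $\frac12<\beta\le1$ use (i) and $\mu+\lambda=\frac34\chi+\frac14(2\mu+\nu)$.

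For $\beta>1$ it suffices to treat the edges $e'$. With $\chi'=\chi_\infty-\frac1{12}$, the left side is at most $(\beta-1)(\chi'-2)+\frac32\chi'-2$. This is at most $\frac{47}{24}$ for the types $(\frac13,2,2)$ and $(\frac54,\frac54,2)$. For type $(\frac32,\frac32,\frac32)$, Proposition 5.1(ii) shows that $e'$ has slopes $(\frac83,2,0)$, and the left side is $\frac{31}{18}$. ∎

So $\Psi=\beta\sigma+\Lambda-\alpha\ell$ does not decrease along the trunk. Let $c_v$ be its value on large discs. Then $c_v=0$ for almost all $v$, and
$$\textstyle\sum c_v\ge0. \tag{3.4}$$
For $\beta\le\frac12$ this follows from (2.2) and (3.2). For $\beta>\frac12$ the slope $s_3$ at infinity is not an integer. After subtracting a polynomial over $k$ from $y$, the disc $D(\xi)$ then contains 0 for all large $\xi$. So $r_3r_4r_5=\max|y_iy_jy_k|$ there, and (3.2) applies again.

**Lemma 3.3.** *Let the type be in the first table, and different from $(\frac32,\frac32,\frac32)$. Suppose there are two tails, with first edges $e_1,e_2$ and $\nu_1\ge\nu_2$. Then $e_2$ is small, and the following hold.*

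(i) *Every small edge of the first tail satisfies $\theta+\theta_2\le2-\beta$.*

(ii) *The reverse of every big edge of the first tail is small and active. It satisfies $\tilde\theta\ge\theta_2$ and $\tilde\lambda-\tilde\theta\ge\beta(\mu-1)$.*

(iii) *Suppose $e_1,e_2$ have the same slopes. Let $e_0$ be any other edge leaving $\xi_0$, and let $\bar\mu$ be the maximum of $\mu$ on the trunk. Then*
$$2\theta_1+\lambda(e_0)\le2-\beta,\qquad 2\theta_1+\beta\,\frac{\bar\mu-2}{\bar\mu}\le2-\beta .$$

*Proof.* The edge $e_2$ is small since $\nu_1+\nu_2\le4$. After reversal, the big edges are small and precede $e_2$. So they are active with $\tilde\theta\ge\theta_2$, by Lemmas 2.2 and 2.4.

On small active edges, the function
$$\lambda-\theta=\frac{\mu+\nu}4+\frac{s_5}8-\frac{2(\mu-1)^2}{2\mu-\nu}$$
is concave in $(\mu,\nu)$. Evaluating at extreme values gives
$$\lambda-\theta\ge\tfrac14\ \ (\mu\le\tfrac43),\qquad \lambda-\theta\ge\tfrac3{20}\ \ (\mu\le\tfrac53),\qquad \lambda-\theta\ge\tfrac{(2-\mu)(1+\nu)}4\ \ (\mu\le2). \tag{3.5}$$

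*Case 1: $\beta\le\frac58$.* Here $2-\beta>\frac43$ and $\lambda_\infty\le2-\beta+\frac7{24}$.

Assertion (i) follows from (2.4) and Lemma 2.4. If $e_1$ is big, apply (2.4) where the first tail becomes small, after reversal at a general point of that disc.

For (ii), the last bound in (3.5) suffices except for two types.

* For type $(\frac53,\frac53,\frac53)$ we have $\tilde\nu\ge1$ and $\tilde s_5\ge\frac13$. The inequality $\tilde\lambda-\tilde\theta\ge\frac58(2-\tilde\mu)$ holds at the corners of $[\frac98,2]\times[1,2]$, hence throughout.
* For type $(\frac23,2,2)$ only $\tilde\nu=0$ is left. Subadditivity of $2\mu+\nu$ gives $2\mu+4+\frac73\le\frac{26}3$, so $\mu=\frac76$. Then $\tilde\lambda-\tilde\theta\ge\frac7{88}>\frac\beta6$.

In (iii) we have $\mu_1\le\frac53$ by Lemma 2.3. So $2\theta_1+\lambda(e_0)\le\lambda_\infty-\frac3{10}\le2-\beta$. The second inequality follows from $\bar\mu\le3$ and $2\theta_1\le\frac43$ when $\beta\le\frac12$. When $\beta=\frac58$, Lemmas 2.3 and 3.2(i) give $2\theta_1\le1$, which suffices.

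*Case 2: the five remaining types.*

| type | $(\frac85,\frac85,\frac85)$ | $(\frac43,\frac43,2)$ | $(\frac54,\frac54,2)$ | $(\frac12,2,2)$ | $(\frac13,2,2)$ |
|---|---|---|---|---|---|
| $\mu_\infty$ | $12/5$ | $7/3$ | $9/4$ | $9/4$ | $13/6$ |
| $\chi_\infty$ | $8/3$ | $8/3$ | $31/12$ | $31/12$ | $5/2$ |
| $2-\beta$ | $101/96$ | $17/16$ | $7/12$ | $4/3$ | $7/8$ |

If $\xi_0$ is balanced with $Q$ not reduced, the type is one of the last two. Then Lemma 2.3(iii) gives (i), (ii) and the first half of (iii). In all other cases
$$\textstyle\sum\mu_{\rm out}\le\chi_\infty\le4-\beta\quad\text{at }\xi_0. \tag{3.6}$$
This gives (i) when $e_1$ is small.

Suppose $e_1$ is big. Then $\xi_0$ is unbalanced, since otherwise $\chi_1+\chi_2>\frac32+\frac76$. So $\mu_{\rm in}\ge\frac73$ and $\mu_1\le\frac32$. By Lemma 2.1(iii), $e_1$ has $\nu\ge3$ or $s_5=2$.

If $\mu_{\rm in}>\mu_\infty$, the edge $e'$ of Lemma 3.2 also has $\nu\ge3$ or $s_5=2$. Either it has $s_5\le1$ and $\chi\ge\frac83$, or it has $s_5\ge\frac32$ and $\chi\ge\mu_{\rm in}+\frac14$. Both contradict $\chi(e')\le\chi_\infty-\frac1{12}$.

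Hence the type is one of the first two, $\mu_{\rm in}=\frac73$ and $\mu_1=\mu_2=\frac76$. Moreover $\nu_1=3$, $\nu_2=0$ and $\theta_2=\frac1{42}$. As $\theta\le1$ on tails, (i) follows.

A big edge leaving a balanced point has $\nu\ge\frac94$, so it has $2\mu+\nu\ge\frac52\nu>\frac{16}3=2\mu_1+\nu_1$. Therefore no big edge of this tail leaves a balanced point, and all of them have $(\mu,\nu)=(\frac76,3)$. Then $\tilde\lambda-\tilde\theta\ge\frac3{16}>\frac\beta6$, proving (ii).

Consider the first half of (iii). If $\xi_0$ is balanced, it follows from (3.6) and $\lambda(e_0)\le\mu(e_0)$. Let $\xi_0$ be unbalanced. Then $\mu_1\le\frac43$, and (3.5) gives $2\theta_1+\lambda(e_0)\le\lambda_{\rm in}-\frac12$.

* If $\mu_{\rm in}>\mu_\infty$, then $\lambda_{\rm in}\le\frac32(\chi_\infty-\frac1{12})-\frac73$. This suffices except for type $(\frac54,\frac54,2)$. There Proposition 5.1(i) gives $\nu(e')\le1$, so $\lambda_{\rm in}\le1$.
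* If $\mu_{\rm in}\le\mu_\infty$, the type is one of the first two, $\mu_1=\frac76$ and $\mu(e_0)=0$. If $\nu(e_0)\le2$, then $\lambda(e_0)\le\frac34$, while $\nu_1\le\frac53$ gives $\theta_1\le\frac1{12}$. Otherwise $\nu(e_0)=3$ and $\nu_1=0$, so $2\theta_1+\lambda(e_0)\le\frac{22}{21}<\frac{101}{96}$.

For the second half of (iii), we always have $2\theta_1\le\frac23$. This suffices when $\beta\le1$. It also suffices for type $(\frac13,2,2)$, where $\bar\mu\le\frac{29}{12}$.

For type $(\frac54,\frac54,2)$ we have $\bar\mu\le\frac52$ and $\mu_1\le\frac54$. Also $s_3\ge\frac23\mu_1$ on $e_1$, because either $\xi_0$ is balanced or $\nu_1=0$. So the left side is at most $\frac3{10}+\frac{17}{60}=\frac7{12}$. ∎

The omitted type is the one that determines the constant $95/48$.

**Lemma 3.4.** *Let the type be $(\frac32,\frac32,\frac32)$, and suppose there are two tails.*

(i) *Up to some point $\xi_*$, the trunk is balanced with slopes $(\frac32,\frac32,\frac32)$. The rest, of length $l\ge0$, has $\mu=\frac73$, $\nu\le2$ and $s_5=0$. Moreover $\Psi(\xi_0)\ge c_v+l/4$.*

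(ii) *The tails are small. They have $\theta\le\frac1{24}$, except on edges contributing at most $l/90$ to $\int\theta\,d\varphi$.*

(iii) *If the first edges of the tails have the same slopes, there are no such exceptions, and all slopes vanish in the other residue discs of $\xi_0$.*

*Proof.* If $\xi_0$ is balanced, put $\xi_*=\xi_0$. Otherwise $\mu_{\rm in}\ge\frac73$, and we let $\xi_*$ be the origin of the edge $e'$ of Lemma 3.2. By Proposition 5.1(ii), the incoming slopes at $\xi_*$ are $(\frac32,\frac32,\frac32)$. By Lemma 2.1(i), all earlier slopes on the trunk are the same. If $\xi_*=\xi_0$, the rest is Proposition 5.1(ii).

Otherwise $e'$ has slopes $(\frac83,2,0)$. All later active edges have $s_5=0<s_3$, so they meet no balanced point. Hence $\mu=\frac73$ on the rest of the trunk, $\mu=\frac76$ on the tails, and $\nu\in\{0,1,2\}$. Since $\alpha-\frac{31}{18}>\frac14$, we get (i).

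On the tails, $\theta$ is $\frac1{42}$, $\frac1{24}$ or $\frac16$, according as $\nu$ is 0, 1 or 2. As long as $\nu=2$, the nonnegative function $\log(r_4/r_3)$ grows at the rate $\frac23$ on the trunk and falls at the rate $\frac53$ on the tail. So the tail edges with $\nu=2$ have total length at most $\frac25l$. This proves (ii).

In (iii) the tails have $\nu\le1$. On the three active edges at $\xi_0$ we have $r_3<r_4<r_5$, and $s_3$ has denominator 3. So the three closest roots are equidistant, and the discriminant of $P$ has slopes 28, 14, 14 on these edges. It therefore has no zero in the other residue discs. There the differences of the roots have constant norm. ∎

**Proposition 3.5.** *For each type in the first table,*
$$I(\psi_v)\ge\alpha(a_v-b_v)+(2-\beta)b_v+c_v. \tag{3.7}$$

*Proof.* Let $\zeta$ be as in (3.3), so that $\ell(\zeta)=a_v-b_v$. The discs $\zeta$ and $\xi_0$ are nested. Otherwise, since both contain points of $k_v$, we would have $\log|u-c|\ge\ell(\zeta)+1$ over the disc $\xi_0$. But the maximum of $\log|\omega|$ is attained there, and it is at least $-a_v$. This contradicts $\log|(u-c)\omega|<1-b_v$.

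So we may take $c\in\zeta\cap\xi_0\cap k_v$. Put $n=\sigma_0-b_v$.

*Step 1 ($\zeta\subset\xi_0$).* If $n\le0$, then (3.7) follows from (3.3), $\lambda\le\alpha$ and $\Psi(\xi_0)\ge c_v$.

Let $n>0$, so that there are two tails. Put $m=-a_v-\varphi_0=n+\ell_0-\ell(\zeta)$. Since $2-\beta\le\alpha$, it suffices to prove
$$I(\psi_v)\ge2\sigma_0+\Lambda(\xi_0)-(2-\beta)m. \tag{3.8}$$

Suppose both tails are small. Start from $\psi_{\xi_0,\sigma_0}$, and apply Lemma 2.7 to both tails with $\gamma=0$. The resulting weight dominates $\psi_v$. So Lemmas 2.5 and 3.3(i) give (3.8). For type $(\frac32,\frac32,\frac32)$ we get (3.8) up to $l/90$, and Lemma 3.4(i) absorbs this error.

Suppose the first tail starts with a big edge. Follow its big edges as long as $\varphi\le\varphi_0+m$. We reach a point $\xi_1$, at some distance $x$, with $\varphi(\xi_1)=\varphi_0+m'$. Start now from $\psi_{\xi_1,\sigma(\xi_1)}$, and apply Lemma 2.7 twice:

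* with depth $m-m'$, to the small continuation of this tail, if $m'<m$ and it exists (let $\theta'$ be its first value of $\theta$, or 0);
* after reversal at a general point of $\xi_1$, with depth $x+m-m'$, to the outer direction.

In the second application, the reversed edges account for depth $x-m'$ and the second tail for depth $m$. The resulting weight dominates $\psi_v$. Integrating over length from $\xi_0$ to $\xi_1$, the total loss relative to $2\sigma_0+\Lambda(\xi_0)$ is at most
$$\int\bigl(2(\mu-1)-\tilde\lambda\bigr)+\int\tilde\theta\,(2-\mu)+\theta_2m+\theta'(m-m').$$
Since $m'=\int(\mu-1)$ and $\theta_2\le\tilde\theta$, this is at most
$$\int\bigl(2(\mu-1)-\tilde\lambda+\tilde\theta\bigr)+(\theta_2+\theta')(m-m')\le(2-\beta)m ,$$
by Lemma 3.3(i) and (ii). If $\theta'=0$, we use $\theta_2\le1<2-\beta$, which holds for all types where a big edge can occur. This proves (3.8).

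*Step 2 ($\xi_0\subsetneq\zeta$: reductions).* For $\xi$ on the trunk put $d(\xi)=\ell(\zeta)-\ell(\xi)$ and $n(\xi)=\sigma(\xi)-b_v$. As $\Psi(\xi)\ge c_v$, it suffices to find such a $\xi$ with
$$I(\psi_v)\ge2b_v+\Lambda(\xi)+\alpha d(\xi)+\beta n(\xi). \tag{3.9}$$
If $n(\zeta)\le0$, take $\xi=\zeta$ and use (3.3). So let $n(\zeta)>0$.

Let $\xi\subset\zeta$ be a trunk point with $n(\xi)\ge0$. Outside the disc $\xi$ we have $\log|(u-c)\omega|<-b_v$. By (1.1) and (1.3),
$$\psi_v+\log|u-c|\le-b_v-1\ \text{ outside }\xi,\qquad \psi_v+\ell(\xi)\le-b_v-d(\xi)\ \text{ inside }\xi .$$
The maximality of $b_v$ forces $d(\xi)<1$, and so $\psi_v\le\psi_{\xi,\,b_v+d(\xi)}$. If $n\le0$, we can choose $\xi$ with $n(\xi)=0$, and Lemma 2.5 gives (3.9).

It remains to treat $n>0$. There are two tails, and $0<d(\xi_0)<1$. The Galois group of $k_v$ rotates the residue discs of $\xi_0$ about that of $c$, with order equal to the denominator of $d(\xi_0)$. So $d(\xi_0)=\frac12$, and the tails are conjugate. In particular they have the same slopes.

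Put $\omega_0=t^{-a_v}\omega$, $\omega_1=t^{-b_v}(u-c)\omega$ and $\eta=\omega_1/\omega_0$. If $e^{-1}<|\eta|_w<1$, then $m_w\ge2$. Hence, over the residue discs of the two tails,
$$\psi_v\le\min(\log|\omega|,\varphi_0+n)-\tfrac12. \tag{3.10}$$
Off these two discs, $\log|\omega_0|\le\frac12-n$ and $\log|\omega_1|\le-n$. The last inequality is strict unless $|\eta|=e^{-1/2}$.

*Step 3 (conjugate tails, type different from $(\frac32,\frac32,\frac32)$).* Put $\delta=\lfloor n\rfloor+1-n$. If $m_w=1$, then $\log|\omega_0|_w$ and $\log|\omega_1|_w$ are integers. For such $w$ off the two discs, we get $\log|\omega_1|\le-n-\delta$. If $\delta<\frac12$, we also get $\log|\omega_0|\le-n-\delta$.

Suppose first that $\delta\ge\frac12$ or $n(\zeta)>n+\delta$. We claim that $\psi_v+\log|u-c|\le-b_v-n-\frac12$ off the two discs. Only the case $m_w=1$, $\delta<\frac12$ needs an argument. There $\log|\omega_1|\le-n-\delta-1$. This follows from the bound on $\omega_0$ if $|\eta|<1$, and from $\log|\omega_1|\le-n(\zeta)$ otherwise.

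So off the two discs $\psi_v\le\psi_{\xi',\,b_v+n+1/2}$, where $\xi'\ni c$ lies at distance $n$ beyond $\xi_0$. This weight equals $\varphi_0-\frac12$ at $w_{\xi_0}$. Let $e_0$ be the edge leaving $\xi_0$ towards $c$. By (3.10) and Lemmas 2.5 and 2.7,
$$I(\psi_v)\ge2b_v+2n+1+\Lambda(\xi_0)-\bigl(\lambda(e_0)+2\theta_1\bigr)n .$$
Lemma 3.3(iii) gives (3.9) at $\xi_0$.

Suppose next that $\delta<\frac12$ and $n(\zeta)\le n+\delta$. Let $\xi$ be the trunk point with $d(\xi)=\delta$. Off the two discs, $\psi_v\le\psi_{\xi,\,b_v+n+\delta}$. In the same way,
$$I(\psi_v)\ge2b_v+2n+2\delta+\Lambda(\xi)-2\theta_1n .$$
Since $n\ge1-\delta$,
$$n(\xi)-n\le\min\bigl\{\delta,\ (\bar\mu-2)(\tfrac12-\delta)\bigr\}\le\frac{\bar\mu-2}{\bar\mu}(1-\delta)\le\frac{\bar\mu-2}{\bar\mu}\,n .$$
Lemma 3.3(iii) gives (3.9) at $\xi$.

*Step 4 (conjugate tails, type $(\frac32,\frac32,\frac32)$).* Start from $\psi_{\zeta,\sigma(\zeta)}$. For $\xi$ between $\zeta$ and $\xi_0$, raise its value at $w_\xi$ to $\varphi(\xi)-d(\xi)$.

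These edges have centres: the mean of all the roots before $\xi_*$, and those of Lemma 2.6(i) afterwards. By Lemma 3.4(i) they satisfy $2(\mu-2)^2/s_3\le\frac1{12}$. So Lemma 2.6(ii), with $p=\mu-2$, bounds the loss by $(n(\zeta)-n)/12$. Next apply Lemma 2.7 to both tails, with $\gamma=\frac12$ and $m=n$. This costs at most $n/12$.

The resulting norms dominate $\|\cdot\|_{\psi_v}$, as we check region by region.

* Where $|\eta|\ge1$, the weight is $\log|\omega|$.
* Over the two discs, use (3.10).
* Elsewhere in $e^{-1}<|\eta|<1$, we have $\psi_v\le\log|\omega|-\frac12$, and (2.5) applies at the nearest trunk point.
* Where $|\eta|\le e^{-1}$, Lemma 3.4(iii) supplies the extra factor $e^{-M/2}$ in (2.5).

Hence $I(\psi_v)\ge2\sigma(\zeta)+\Lambda(\zeta)-n(\zeta)/12$. This is (3.9) at $\zeta$. ∎

Sum (3.7) over $v$. Use (1.2), (3.4), $b\ge0$ and $2-\beta\ge\frac1{12}$. Together with the first case and Proposition 3.1, this proves Theorem 5.

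## 4. Inequalities for canonical pencils

*Proof of Theorem 3(1).* Let $f:X'\to B$ be the fibration induced by the canonical map on a resolution. If the general fibre is not a $(1,2)$-surface, then $K_X^3>2p_g-6$ by [CCJ, Theorems 4.4, 4.5], and we are done.

Otherwise let $L\otimes\omega_B$ be the line subbundle of $f_*\omega_{X'}$ that contains all global sections. If $a\le0$, then $p_g\le g$. By 1.2, $K_X^3\ge6(g-1)\ge6p_g-6$.

If $a>0$, then $H^1(L\otimes\omega_B)=0$. So the quotient of $f_*\omega_{X'}$ by $L\otimes\omega_B$ has no sections, and $b+g-1\le0$. Either $g=1$, $b=0$, $a=p_g$; or $g=0$, $b\le1$, $a=p_g+1\ge12$. In both cases Theorem 5 applies. Its bound is smallest for $g=0$, $b=1$, where it equals $\frac{95}{48}p_g-\frac{71}{12}$. ∎

*Proof of Corollary 2.* By [Ch, Theorem 3], $K^3\ge2p_g-6$ if the canonical image is a 3-fold. The same holds if $p_g\ge6$ and the 3-fold is canonically fibred by curves of genus at least 3. Theorem 3(1) excludes a pencil. ∎

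The examples are built from hypersurfaces in $\mathbb P(1,1,2,5)$-bundles over $\mathbb P^1$, as in [CP].

*Proof of Theorem 3(2).* Put $N=n+1$. Let $x_0,x_1,y,z$ span line bundles of degrees $5N,N,4N,10N$. Let $r,q,h$ be general binary forms of degrees $8N,n,30$. Define $X_0$ by
$$z^2=y^5+x_0^2\,y\,(x_1^2-rx_0^2)^3+q^{30}h\,x_0^{10}.$$
By adjunction $K_{X_0/\mathbb P^1}=\mathcal O(1)$, and $K_{X_0}^3=5N+N+2N-6=8n+2$.

Along $x_0=0$ the fibres have at worst a $D_6$ point. On $x_0\ne0$, a singular point of a fibre with $y\ne0$ is of type $cA$ on $X_0$. The remaining singular points of $X_0$ are the $2n$ points $q=y=z=x_1^2-rx_0^2=0$. There $X_0$ has the equation
$$z^2=y^5+x^3y+t^{30}.$$

Let $\pi:Y\to X_0$ blow up these points with weights $(8,6,15,1)$ on $(x,y,z,t)$. Each exceptional divisor $E_i$ is a quasi-smooth K3 surface of degree 30 in $\mathbb P(1,6,8,15)$. Along it, $Y$ has only terminal quotient points $\frac1m(1,j,-j)$. So $Y$ is canonical, and
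$$K_Y=\pi^*K_{X_0}-\sum E_i,\qquad E_i^3=\frac{30}{6\cdot8\cdot15}=\frac1{24}.$$

Multiply $(qx_0)^2$, $x_1^2-rx_0^2$ and $y$ by binary forms of the appropriate degrees, which are nonnegative since $N\ge2$. We get sections of $2K_Y$ with no common zero off $\bigcup E_i$. Also $K_Y|_{E_i}$ is ample. Hence $K_Y$ is nef, and
$$\operatorname{vol}(Y)=8n+2-\frac n{12}.$$

A section of $K_{X_0}$ has the form $Ax_0+A'x_1$, with $\deg A=5n+3$ and $\deg A'=n-1$. It lifts to $K_Y$ exactly when it vanishes at the $2n$ points, that is, when $q$ divides $A$ and $A'$. So $A'=0$, the canonical image is a curve, and $p_g=4n+4$. A minimal model of $Y$ attains equality. ∎

*Proof of Theorem 3(3).* Take degrees $11,1,8,20$ and the equation $z^2=y^5+x_0^3x_1^7+hx_0^{10}$, with $h$ general of degree 70. This 3-fold has only compound Du Val singularities. Its canonical sections are the $Ax_0$ with $\deg A=9$. So $p_g=10$, and the canonical image is a curve.

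It is birational to a quasi-smooth hypersurface of degree 70 in $\mathbb P(1,1,10,14,35)$, whose canonical sheaf is $\mathcal O(9)$. So its volume is at most $729/70$, which is less than $\frac{95}{48}\cdot10-\frac{71}{12}$. ∎

## 5. An appendix

We prove the facts on plane septics used in Section 3. Let $Q=y^5+\sum Q_j(u)y^{5-j}\in\mathbb C[u,y]$ have no triple factor. Slopes at $u=c$ and incoming slopes are defined as at a balanced point.

**Proposition 5.1.**

(i) *If $(\deg Q_j)\le(2,3,4,5,7)$, then $\mu>\frac94$ implies $\nu\le1$.*

(ii) *Let $(\deg Q_j)\le(1,3,4,6,7)$. If $\mu>\frac94$ at a point, its slopes are $(\frac83,2,0)$. If two points are active, both are small with $\theta\le\frac1{24}$; if they also have the same slopes, all other outgoing slopes vanish. In each of these situations the incoming slopes are $(\frac32,\frac32,\frac32)$.*

(iii) *If $(\deg Q_j)\le(1,3,4,5,7)$, then at most one point is active, and $\mu\le\frac{13}6$. If also $\deg Q_2\le2$, then $\mu\le\frac{21}{10}$.*

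*Proof.* Let $\epsilon$ and $\epsilon'$ be the coefficients of $u^6y$ and $u^3y^3$. For the last assertion of (ii), it suffices to show $\epsilon\ne0$.

*Step 1 (one point).* Work at $u=0$, and subtract a linear function from $y$. If the three closest roots can be given order at least $s_3$, then $(2\mu,2)$ lies in the Newton polygon. This gives $\mu\le\frac94,\frac94,\frac{13}6,\frac{21}{10}$ for the four degree bounds.

Otherwise these roots are $\gamma u^i+\cdots$, with $\gamma\ne0$ and an integer $2\le i<s_3$. We call such a point *curved*. The product of the nonzero roots is, up to sign, a coefficient of $Q$. The degree bounds force $i=2$ and one of two alternatives:

* $y\nmid Q$ and $\nu\in\{0,1\}$;
* $y\mid Q$, $\epsilon\ne0$ and $(s_4,s_5)=(2,0)$.

This proves (i).

From now on assume the bounds of (ii). By Lemma 2.3 we may assume that $Q$ is reduced. In the second alternative,
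$$Q/y=\kappa(y-\gamma u^2)^3+y^4+uy^2(\kappa'y+\kappa''u^2).$$
On $y=\gamma u^2$ this has order at most 8. So $s_3\le\frac83$, and $\mu>\frac94$ only if $s_3=\frac83$.

*Step 2 (two points).* An active point gives a point where $(\mathbb A^2,\frac12Q)$ is not log canonical. Such a point is of one of three kinds:

* a triple point whose three branches agree to order greater than 2;
* a quadruple point with a triple tangent;
* a point of multiplicity 5.

In the first kind the tangent is not vertical, because it meets $Q$ with multiplicity at least 6. The third kind has $\chi\ge\frac53$, which leaves no room for a second active point since $\chi_{\rm in}\le\frac52$.

Suppose there are two quadruple points. Put them on $y=0$, at the zeros of a quadratic $x(u)$. Then
$$Q=y\,(y^4+Q_1y^3+Q'xy^2+\kappa x^2y+\epsilon x^3),$$
with $Q'$ linear, and $\epsilon\ne0$ since $Q$ is reduced. The cubic form in $x,y$ is a cube at both points, so $Q_1$ and $Q'$ are constant. Thus $Q=y^5+\epsilon y(x+\gamma y)^3$. Both points are of type $Z_{11}$, and $Q$ has no triple root where $x\ne0$.

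In every position, $Z_{11}$ is small with $\theta=\frac1{24}$. For $E_{12}$ with non-vertical tangent, $\theta=\frac1{42}$.

*Step 3 (triple points only).* We use semicontinuity of the spectrum in its topological form (cf. [BN]). Let $G$ be a weighted homogeneous isolated curve singularity, with spectrum in $(0,2)$. Let $\iota(G)$ be the number of its spectral numbers in $(\frac25,\frac75)$. By [St], $\iota(G)$ is the negative index of the intersection form on one fixed eigenspace of $\mathbb Z/5$ in the Milnor lattice of $z^5=G$. Counting monomials in the Milnor algebras gives
$$\iota(y^5+u^6y)=21,\quad \iota(y^5+u^7)=20,\quad \iota(E_{12})=11,\quad \iota(y^3+u^{13})=21,\quad \iota(E_{25})=22 .$$

Let $\tilde Q$ be a general small perturbation of $Q$ within the degree bounds of (ii). The surface $z^5=\tilde Q$ is equivariantly diffeomorphic to the Milnor fibre of $z^5=y^5+u^6y$. It contains disjoint copies of the Milnor fibres of the singular points of $z^5=Q$. Hence the sum of their negative indices is at most 21. If $\epsilon=\epsilon'=0$, the same argument with $y^5+u^7$ gives the bound 20.

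A triple point with $s_3>2$ deforms to $E_{12}$. So two of them cannot occur. A triple point deforms to $E_{25}$ if $s_3>\frac{13}3$, and to $y^3+u^{13}$ if $s_3>4$. This gives the required bounds on $\mu$ at curved points with $\nu=0$.

*Step 4 (a quadruple and a triple point).* Two configurations remain:

* (a) an active quadruple point at the origin, and an active triple point at $(u_0,0)$ with $u_0\ne0$;
* (b) a curved point at the origin with $\nu=1$ and $\mu>2$; here we put $u_0=0$.

In both, $Q(u,0)$ is a nonzero multiple of $u^4(u-u_0)^3$. For in (a), $y\mid Q$ would give $Q_4$ at least $3+4$ zeros, so that $y^2\mid Q$. Write
$$G=Q(u,ux)/u^4=l\,u^3+3Au^2+A'u+A''.$$
Here $l,A,A',A''\in\mathbb C[x]$ have degrees at most $1,3,5,4$. We have $l(0)\ne0$, and $A'$ is monic of degree 5. The top coefficients of $l$ and $3A$ are $\epsilon$ and $\epsilon'$.

At $x=0$ the three roots of $G$ agree to some order $\varsigma>2$. It equals $s_3$ of the triple point in (a), and $s_3-1$ in (b). With $V=lu+A$ we therefore have $l^2G=V^3+x^5pV+x^7q$, where $\deg p\le1$, $\deg q\le2$ and $(p,q)\ne(0,0)$. Equivalently,
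$$lA'=3A^2+x^5p,\qquad l^2A''=A^3+x^5pA+x^7q. \tag{5.1}$$
In (b), $A$ has a simple zero at 0.

*Suppose $G$ is reducible.* A nonconstant $l$ cannot divide $G$, since $l^2\mid p$ and $l^3\mid q$ would follow. So $V=\kappa x^3$ is a root, for some constant $\kappa$. In the coordinates $x$ and $T=V/x^2$, the curve is the reduced plane cubic
$$(T-\kappa x)(T^2+\kappa xT+xp')=0,\qquad \deg p'\le1.$$
Regard $l,A,A',A''$ as binary forms of degrees $1,3,5,7$. The cubic is singular at the point $l=V-A=0$, which does not lie over $x=0$. So it is not three lines through the origin. Hence $p'(0)\ne0$ and $\varsigma=\frac52$. The line and the smooth conic meet transversally, at the origin and at that point.

Consequently $A''=A_1A_2$, where
$$lA_1=A-\kappa x^3,\qquad lA_2=A^2+\kappa x^3A+x^5p' .$$
The forms $A_1,A_2$ have degrees 2 and 5, and no common zero except possibly $x=0$.

In (a), $A''(0)\ne0$, and $A''$ is divisible by a product of two cubes: one at $x=\infty$, and one from the triple tangent. This is impossible.

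In (b) we get $\mu=\frac94$, and we must show $\epsilon\ne0$. If $\epsilon=0$, the triple zero of $A''$ at infinity belongs to $A_2$. Then $lA_1=a_1x+a_2x^2$ with $a_1\ne0$, and $\deg lA_2\le2$. The coefficients of $x^3$ and $x^4$ in $lA_2$ give $a_2=\kappa=0$. Then $p'=0$, a contradiction.

*Suppose $G$ is irreducible.* Curves of degree 15 in $\mathbb P(1,2,3)$ have arithmetic genus 12. The quadruple point, and the triple point of $G$ with its infinitely near triple point, already lower the genus by $6+3+3$. So $\varsigma=\frac73$. In (a), the two points are then $E_{12}$ and one of $Z_{11},W_{12}$. In (b), $\mu=\frac{13}6$.

Case (b) cannot occur when $\epsilon=\epsilon'=0$. Indeed, then $A=a_1x+a_2x^2$ with $a_1\neq0$, and $p$ is a nonzero constant. But (5.1) gives $a_1a_2^2=a_2^3+pa_1=0$.

In (a) it remains to exclude $\epsilon=0$ and $W_{12}$. Let $R=\sum R_ix^i$ be the cube root of $l^2A''$ with $R_0=A(0)\ne0$. By (5.1),
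$$A\equiv R\pmod{x^5},\qquad lA'\equiv3AR\pmod{x^7}.$$
So $R_4=0$, and $lA'/3$ is the truncation of $AR$ to degree 6. Also $R\neq A$, since $(p,q)\ne(0,0)$. We normalize $R_0=1$.

If $\epsilon=0$, then $R=(1+\gamma x)(1+\gamma'x)^{1/3}$ with $\gamma'\ne0$. Scale $x$ so that $\gamma'=3$. Then $R_4=0$ gives $\gamma=2$, and
$$R=1+3x+x^2-\tfrac13x^3+\tfrac23x^5-\tfrac{22}9x^6+\cdots .$$
The coefficient of $x^6$ in $AR$ is $-\frac13$. This contradicts $\deg lA'=5$.

If $\epsilon\ne0$ and the origin is of type $W_{12}$, then $R=(1+\gamma x)^{4/3}(1+\gamma'x)^{2/3}$. Here $l$ is proportional to $1+\gamma'x$, and $\gamma\ne\gamma'$. The coefficient $R_4$ is a nonzero multiple of $(\gamma-\gamma')^3(5\gamma+7\gamma')$. So we may take $(\gamma,\gamma')=(7,-5)$, and
$$R=1+6x-23x^2-\tfrac{256}3x^3-\tfrac{1792}3x^5+\tfrac{3584}9x^6+\cdots .$$
At $x=\frac15$ the truncation of $AR$ takes the value $-\frac{1792}3\cdot5^{-6}\ne0$. So it is not divisible by $l$, a contradiction.

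Thus in (a) we have $\epsilon\ne0$, and the two points are $E_{12}$ and $Z_{11}$, whose slopes differ. All assertions are proved. ∎
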